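\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\pc{p_{\mathrm c}}
\newcommand\Gop{G_{\omega,p}}
\newcommand\norm[1]{\|#1\|}

\begin{document}
\title{Line-of-sight percolation near the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Join two points of $\Z^2$ when they lie in a common row or column at distance at most $\omega$, and let $\pc(\omega)$ be the site percolation threshold of the resulting graph. Bollob\'as, Janson and Riordan proved that $\omega\pc(\omega)\to\log(3/2)$. We find the sign and the order of the next term: $\omega\pc(\omega)=\log(3/2)+\Theta(\omega^{-1/2})$. We also determine, up to constant factors and uniformly down to the threshold, the error in the branching process approximation to the percolation probability. In particular, their asymptotic formula for this probability holds precisely when $\omega p-\log(3/2)$ is of larger order than $\omega^{-1/2}$. The proofs rest on counting the sites that a branching random walk tests more than once.
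\end{abstract}

\section{Introduction and results}

Line-of-sight networks were introduced by Frieze, Kleinberg, Ravi and Debany~\cite{FKRD} to describe wireless communication along the streets of a city. The infinite version of the model has an integer parameter $\omega\ge1$ and a real parameter $0<p<1$. Each site of $\Z^2$ is \emph{open} with probability $p$, independently of the rest. Two sites are \emph{neighbours} if they share a row or a column and are at distance at most $\omega$, and $\Gop$ is the graph that this relation defines on the open sites. Write $C_0$ for the component of the origin (empty if the origin is closed), and put
\[
 \theta(\omega,p)=\Pr(|C_0|=\infty),\qquad
 \pc(\omega)=\inf\{p:\theta(\omega,p)>0\}.
\]

The results of~\cite{FKRD} show that $\pc(\omega)$ has order $1/\omega$. Bollob\'as, Janson and Riordan~\cite{BJR} found the constant by means of the following branching process. Let $\Gamma_\mu$ be geometric, with $\Pr(\Gamma_\mu=k)=(1-e^{-\mu})^ke^{-\mu}$ for $k\ge0$. The number of children of the first particle is a sum of four independent copies of $\Gamma_\mu$, and that of any later particle is a sum of two. The survival probability $\phi(\mu)$ is positive exactly when $\mu$ exceeds
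\[
 \la_0=\log(3/2).
\]
The main theorem of~\cite{BJR} concerns $p=\la/\omega$ with $\la$ fixed and $\omega\to\infty$. It says that $|C_0|$ has an exponential tail if $\la<\la_0$, and that
\begin{equation}\label{old}
 \theta(\omega,\la/\omega)\sim\phi(\la)\la/\omega
\end{equation}
if $\la>\la_0$. Hence $\omega\pc(\omega)=\la_0+o(1)$. Connectivity of these networks has since been studied in higher dimensions by Devroye and Farczadi~\cite{DF}, but we know of no rate of convergence for $\omega\pc(\omega)$, or in~\eqref{old}. Here we give the exact order of both.

Throughout we write
\[
 \la=\omega p,\qquad \delta=\la-\la_0,\qquad \mu=-\omega\log(1-p).
\]
For bounded $\la$ we have $\la<\mu=\la+O(1/\omega)$. As observed in~\cite{BJR}, $\mu$ is the parameter for which the branching process dominates the component exactly, so that $\theta(\omega,p)\le p\phi(\mu)$.

\begin{theorem}\label{th_pc}
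There are absolute constants $\kappa_1,\kappa_2,c,C>0$ such that, for all sufficiently large $\omega$,
\begin{equation}\label{pc}
 \log(3/2)+\frac{\kappa_1}{\sqrt\omega}\le\omega\pc(\omega)\le\log(3/2)+\frac{\kappa_2}{\sqrt\omega}.
\end{equation}
Moreover, if $\delta\le\kappa_1/\sqrt\omega$, then for every $k\ge1$,
\begin{equation}\label{tail}
 \Pr(|C_0|\ge k)\le Cp\,k^{-1/2}e^{-ck/\omega}.
\end{equation}
\end{theorem}

Our second theorem covers all remaining bounded values of $\la$.

\begin{theorem}\label{th_theta}
For every $\la_1>\la_0$ there are constants $c,C>0$ such that, for all sufficiently large $\omega$ and all $p$ with $\la_0+\kappa_1/\sqrt\omega\le\la\le\la_1$,
\begin{equation}\label{theta}
 \frac{c}{\delta\omega}\le\phi(\mu)-\frac{\theta(\omega,p)}{p}\le\frac{C}{\delta\omega}.
\end{equation}
\end{theorem}

The function $\phi$ is Lipschitz, and $\phi(\la)=\Theta(\delta)$ for $\la_0<\la\le\la_1$; see~\eqref{rho} below. Thus, uniformly in this range,
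\[
 \theta(\omega,\la/\omega)=\Bigl(1+O\Bigl(\frac1{\delta^2\omega}\Bigr)\Bigr)\phi(\la)\la/\omega,
\]
and \eqref{old} holds for $\la=\la(\omega)\in(\la_0,\la_1]$ \emph{if and only if} $\delta\sqrt\omega\to\infty$. For fixed $\la>\la_0$, the relative error in~\eqref{old} is $O(1/\omega)$.

The exponent $1/2$ has a simple heuristic explanation. A nearly critical exploration that lasts for $T$ generations finds about $T^2$ vertices, spread over about $T$ squares of side $\omega$. In each square it examines about $T$ rows and $T$ columns, so a proportion of about $T/\omega$ of its tests are wasted on sites tested before. The branching process needs $T\approx1/\delta$ generations to profit from being supercritical, and the waste cancels the profit when $\delta^2\omega\approx1$.

The closest analogue of~\eqref{pc} concerns bond percolation in which all pairs of sites within $\ell_\infty$ distance $R$ may be joined. Penrose~\cite{Penrose} showed that the critical expected degree of that model tends to $1$. In the plane it is $1+\Theta(1/R)$, the lower bound being due to Frei and Perkins~\cite{FP} and the upper bound to Hong~\cite{Hong}. The scaling was suggested by work on spatial epidemics by Lalley and Zheng~\cite{LZ} and Lalley, Perkins and Zheng~\cite{LPZ}, and the prototype is the theorem of Bramson, Durrett and Swindle~\cite{BDS} on the long-range contact process. These results do not cover $\Gop$, which has one-dimensional neighbourhoods and many short cycles, and we are not aware of an analogue of Theorem~\ref{th_theta} for the range-$R$ model in the plane.

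We do, however, borrow two strategies from these papers. As in~\cite{BDS,FP}, we prove extinction by showing that wasted tests make a long stretch of the exploration subcritical. As in~\cite{BDS,LPZ,Hong}, and in~\cite{BJR} at a fixed scale, we prove survival by comparison with oriented percolation. In place of the uniform bounds on local times used in~\cite{Hong}, we use a first moment estimate, obtained by conditioning one stage further back than usual. The sharp upper bound in~\eqref{theta} requires a further argument, given in Subsection~\ref{ss_restart}.

\section{Proofs}

Fix $\la_1>\la_0$; for Theorem~\ref{th_pc} take $\la_1=1$. Since $\Pr(|C_0|\ge k)/p$ increases with $p$, we may assume throughout that $\la_0\le\la\le\la_1$. We also assume that $\omega$ is large. The letters $c$ and $C$ denote positive constants that depend only on $\la_1$ and may change from line to line; further dependence is shown by a subscript. Distances in the plane are measured in the $\ell_\infty$ norm $\norm\cdot$. Set
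\[
 q=1-e^{-\mu}=1-(1-p)^\omega,\qquad m=\frac{2q}{1-q},\qquad \eps=m-1=3(e^{\mu-\la_0}-1).
\]
Then $1/3<q\le1-c$, $0<3q-1\le\eps$, and $3\delta\le\eps\le C(\delta+1/\omega)$.

\subsection{A branching random walk}

We use a lattice form of the branching random walk of~\cite{BJR}, cut into steps of length at most $\omega$.

Let $\TT$ be the following tree. Its root $o$ has four children, one for each coordinate direction. The nodes other than $o$ are called \emph{probes}. A probe $u$ has a direction $e_u\in\{(\pm1,0),(0,\pm1)\}$ and three children, one for each direction other than $-e_u$. We write $\TT_u$ for the set consisting of $u$ and its descendants.

Give each probe $\omega$ coins, all independent and each showing heads with probability $p$. Let $\ell_u$ be the index of the first head of $u$, with $\ell_u=\infty$ if there is none. The probe \emph{succeeds} if $\ell_u<\infty$, which has probability $q$, and \emph{fails} otherwise. It is \emph{born} if all probes that are proper ancestors of it succeed. A born probe $u$ has a \emph{start} $x_u$, it \emph{tests} the sites in
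\[
 I_u=\{x_u+ke_u:1\le k\le\min(\ell_u,\omega)\},
\]
and if it succeeds it has an \emph{end} $y_u=x_u+\ell_ue_u$. The children of $o$ start at the origin, and the children of $u$ start at $y_u$. We put $I_u=\emptyset$ if $u$ is not born. Conditionally on all coins outside $\TT_u$, we have for every site $z$
\begin{equation}\label{hit}
 \Pr(u\text{ has end }z)=p\,\Pr(z\in I_u).
\end{equation}

For a probe $a$ and $u\in\TT_a$, the number of \emph{turns from $a$ to $u$} is the number of changes of direction along the line of descent from $a$ to $u$. Turns from $o$ are counted from the appropriate child of $o$. Let $\cG_t(a)$ be the set of born probes in $\TT_a$ exactly $t$ turns from $a$, and let $\cZ_t(a)$ consist of those members of $\cG_t(a)$ whose parent is not in $\cG_t(a)$. Put
\[
 Z_t=|\cZ_t(a)|,\qquad V_t=V_t(a)=\sum_{s<t}|\cG_s(a)|.
\]
Statements about these objects are conditional on $a$ being born and on $x_a$.

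A straight string of probes has $\Gamma_\mu$ successes before its first failure, and each success starts two new strings. So $(Z_t)$ is a Galton--Watson process with offspring distribution $2\Gamma_\mu$, of mean $m$, and $\phi(\mu)$ is the probability that infinitely many probes of $\TT$ are born. The survival probability $\rho>0$ of $(Z_t)$ satisfies $\rho=q(1-(1-\rho)^3)$, whence
\begin{equation}\label{rho}
 q(3-3\rho+\rho^2)=1,\qquad \phi(\mu)=1-(1-\rho)^4.
\end{equation}
In particular $c\eps\le\rho\le C\eps$ and $\rho\le q\le1-c$.

\begin{lemma}\label{l_gw}
For $t\ge1$ we have $\E|\cG_t(a)|\le Cm^t$,
\[
 \E Z_t^2\le Cm^{2t}\min\{t,1/\eps\}\qquad\text{and}\qquad \Pr(Z_t>0)\le6\max\{\eps,1/t\}.
\]
If $\eps t\le K$, then $\E V_t\le C_Kt$ and $\E V_t^2\le C_Kt^3$. Finally, $\Pr(V_\infty\ge k)\le C(\eps+k^{-1/2})$ for $k\ge1$.
\end{lemma}

\begin{proof}
The bound on $\E Z_t^2$ follows from $\operatorname{Var}Z_t=\operatorname{Var}(2\Gamma_\mu)\,m^{t-1}(1+m+\dots+m^{t-1})$. Since $|\cG_t(a)|=Z_t+Z_{t+1}/2$, this also gives the bounds on $\cG_t(a)$ and, by Minkowski's inequality, on $V_t$.

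Let $h_t=\Pr(Z_t>0)$. As $1-(1-h)^k\le kh-h^2$ for $k\ge2$, we have $h_{s+1}\le(1+\eps)h_s-qh_s^2$. If $h_t>6\eps$, then for all $s\le t$ we have $h_s>6\eps$, so $h_{s+1}\le h_s-h_s^2/6$ and $1/h_{s+1}\ge1/h_s+1/6$. Thus $h_t\le6/t$. For the last assertion use $\Pr(V_\infty\ge k)\le h_t+\E V_t/k$ with $t=\lceil\min\{\sqrt k,1/\eps\}\rceil$.
\end{proof}

For $u\in\cZ_t(a)$ and $s\le t$, let $u_s$ be the member of $\cZ_s(a)$ on the line of descent to $u$. By linearity of expectation, for any non-negative function $g$,
\begin{equation}\label{mto}
 \E\sum_{u\in\cZ_t(a)}g(x_{u_0},\dots,x_{u_t})=m^t\,\E g(S_0,\dots,S_t),
\end{equation}
where $(S_s)$ is the following walk from $S_0=x_a$. Its steps are independent and alternate between the two axes. The first has direction $e_a$ and the others have uniformly random signs. A step has length $k\ge1$ with probability $\nu(k)=2p\,r(k)/m$, where $r(k)$ is the probability that $k-1$ coins contain no $\omega$ consecutive tails. Since $r(k)=1$ for $k\le\omega$ and $r(k)\le q^{\lfloor(k-1)/\omega\rfloor}$ in general,
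\begin{equation}\label{nu}
 \nu(k)\ge c/\omega\quad(1\le k\le\omega),\qquad \nu(k)\le C\omega^{-1}e^{-ck/\omega}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{l_walk}
(i) For $t\ge1$ and $z\in\Z^2$, the expected number of probes in $\cG_t(a)$ that test $z$ is at most
\[
 \frac{Cm^t}{\omega t}\Bigl(1+\frac{\norm{z-x_a}}{\omega\sqrt t}\Bigr)^{-4}.
\]

(ii) There are constants $B,T_0,\beta>0$ such that if $T\ge T_0$, $L=\omega\sqrt T$, and $Q$ is an axis-parallel square of side $L$ with centre within $2L$ of $S_0$, then
\[
 \Pr\Bigl(S_T\in Q,\ \max_{s\le T}\norm{S_s-S_0}\le BL\Bigr)\ge\beta.
\]
\end{lemma}

\begin{proof}
By~\eqref{nu}, $\nu$ dominates a constant multiple of the uniform distribution on $\{1,\dots,\omega\}$, so $|\hat\nu(\xi)|\le1-c\min\{1,\omega^2\xi^2\}$ for $|\xi|\le\pi$. Also $\int_{-\pi}^\pi|\hat\nu|^2\le C/\omega$ by Parseval's identity. Giving a step a random sign does not increase the modulus of its characteristic function. By Fourier inversion (or by~\eqref{nu} if $n=1$), a sum of $n$ steps along one axis therefore takes any given value with probability at most $C/(\omega\sqrt n)$. The two coordinates are independent, so a sum of $t\ge2$ consecutive steps takes any given value with probability at most $C/(\omega^2t)$.

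For $t\ge4$, split the walk into two halves. If $S_t=z$, one half has displacement at least $\norm{z-x_a}/2$. Each half has fourth moment at most $C\omega^4t^2$. Applying Markov's inequality to one half and the preceding bound to the other gives
\[
 \Pr(S_t=z)\le\frac{C}{\omega^2t}\Bigl(1+\frac{\norm{z-x_a}}{\omega\sqrt t}\Bigr)^{-4}.
\]
For $t=2,3$ this follows directly from~\eqref{nu}. Each successful probe in $\cG_t(a)$ has two children in $\cZ_{t+1}(a)$, so by~\eqref{hit} and~\eqref{mto} the expectation in (i) equals $m^{t+1}\Pr(S_{t+1}=z)/(2p)$. This proves (i).

All steps have third absolute moment at most $C\omega^3$, and all but the first have mean zero and variance at least $c\omega^2$. The Berry--Esseen theorem, applied to each coordinate, gives $\Pr(S_T\in Q)\ge2\beta$ for some constant $\beta>0$ and all large $T$. By Kolmogorov's inequality the maximum in (ii) exceeds $BL$ with probability at most $C/B^2$, which is at most $\beta$ for large $B$.
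\end{proof}

We call $|I_u\cap I_w|$ the \emph{overlap} of two distinct probes $u$ and $w$. Their \emph{apex} is their last common ancestor, which may be one of the two. Let $\Psi_T(v)$ be the total overlap of all pairs with apex $v$ in which both probes are at most $T$ turns from $v$.

\begin{lemma}\label{l_close}
Let $v$ be $o$ or a born probe. If $T\ge1$ and $\eps T\le K$, then $\E\Psi_T(v)\le C_KT$.
\end{lemma}

\begin{proof}
If $v\ne o$, condition on $\ell_v<\infty$. Let $v'$ and $v''$ be distinct children of $v$; their subtrees are independent. The sites tested by $v$, by $\cG_0(v')$ and by $\cG_0(v'')$ lie on disjoint half-lines. For $0\le s\le t\le T$ with $t\ge1$, Lemma~\ref{l_walk}(i) bounds the expected total overlap between $\cG_s(v')$ and $\cG_t(v'')$ by
\[
 \omega\,\E|\cG_s(v')|\cdot\frac{Cm^t}{\omega t}\le\frac{C_K}{t}.
\]
The same bound holds for the overlap between $v$ and $\cG_t(v'')$. Now sum over $s$, $t$, $v'$ and $v''$.
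\end{proof}

\subsection{Upper bounds on component sizes}

Condition on the origin being open. We explore $C_0$ using a list of pending \emph{tasks} $(x,e)$, where $x$ is a vertex already found and $e$ is a direction. The \emph{range} of this task is $\{x+e,\dots,x+\omega e\}$. Initially the origin is found and counts as examined, and its four tasks are pending. To process $(x,e)$, remove it from the list and examine the previously unexamined sites of its range in order, stopping at the first open one. If there is such a site $y$, the task succeeds, $y$ is found, and the three tasks $(y,e')$ with $e'\ne-e$ are added to the list.

At all times, every unexamined neighbour of a found vertex lies in the range of a pending task. Indeed, after the step just described, any unexamined site in the range of $(x,e)$ lies in that of $(y,e)$, and any unexamined neighbour of $y$ in direction $-e$ is also a neighbour of $x$. Consequently, if the list becomes empty then all of $C_0$ has been found, and $|C_0|$ is at most the number of tasks processed.

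If $j$ sites in the range of a task have been examined before it is processed, its conditional probability of success is
\begin{equation}\label{deficit}
 q'=1-(1-p)^{\omega-j}\le q-cpj.
\end{equation}

We organize the exploration in \emph{rounds}, with integer parameters $T$ and $M_0$. In a round we take one pending task and process, in breadth-first order, this task and its descendants fewer than $T$ turns from it. We stop early if its pending descendants number at least $M_0T$, or if $M_0T^2$ tasks have been processed. Let $n$ be the number of tasks processed in the round, $Y$ the number of descendants pending at its end, and $D$ the sum of the numbers $j$ over the tasks processed.

\begin{lemma}\label{l_round}
There is a constant $T_1$ such that, for every $K$, we may choose $M_0$ with the following property. If $T_1\le T\le\sqrt\omega$ and $\eps T\le K$, then, conditionally on any history before the round,
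\[
 \E n\le C_KT,\qquad \E Y\le1+\eps\,\E n-cp\,\E D,\qquad \E D\ge c_KT^2.
\]
\end{lemma}

\begin{proof}
Identify the first task $(x,e)$ with a probe $a$ having $x_a=x$, $e_a=e$ and fresh coins, and identify its potential descendants with the other probes of $\TT_a$. When a task examines the $k$th site of its range, use the $k$th coin of its probe. A task can succeed only if its probe does, so $n\le V_T$, giving the first bound. Each task changes the number of pending tasks by $3q'-1\le\eps-cpj$ on average, giving the second.

For the third, let $L=\omega\sqrt T$ and $t_0=\lceil T/2\rceil$, and take $T_1\ge\max\{T_0,8\}$. Call a probe $u$ a \emph{tip} if $u\in\cZ_t(a)$ for some $t_0\le t\le T-2$, $\norm{x_u-x_a}\le BL$, and $u$ succeeds while its three children fail. Let $X$ be the number of tips. By~\eqref{mto} and Lemmas~\ref{l_gw} and~\ref{l_walk}(ii), and since $m^{t_0}\ge1+\eps t_0$,
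\[
 \E X\ge cTm^{t_0},\qquad \Pr(X>0)\le Cm^{t_0}/T,\qquad \E X^2\le C_KT^3.
\]
Hence there is $\eta>0$, independent of $K$, with $\E(X;X<2\eta T^2)\le\E X/2$. By the Cauchy--Schwarz inequality, for some $\gamma=\gamma(K)>0$,
\[
 \Pr(X\ge2\eta T^2)\ge\frac{(\E X)^2}{4\,\E X^2}\ge\frac{3\gamma}{T}.
\]
The round stops early with probability at most $\E Y/(M_0T)+\E n/(M_0T^2)\le C_K/(M_0T)$. Choose $M_0$ to make this at most $\gamma/T$.

Call a processed task \emph{faulty} if its probe has a head in a position corresponding to a previously examined site; this has conditional probability at most $pj$. Call a probe \emph{spoilt} if it or one of its ancestors corresponds to a faulty task. When a task is processed, the coins of its proper descendants are still unseen. So the expected number of spoilt probes among those counted by $V_T$ is at most $(1+3\E V_T)\,p\,\E D\le C_KTp\,\E D$. If this last quantity exceeds $\gamma\eta T$, then $\E D\ge c_K\omega\ge c_KT^2$ and we are done. We may therefore assume, by Markov's inequality, that with probability at least $1-\gamma/T$ at most $\eta T^2$ of these probes are spoilt.

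If the round does not stop early, each unspoilt probe counted by $V_T$ corresponds to a processed task with the same start and the same outcome. The sets formed by a tip and its three children are disjoint. Thus, with probability at least $\gamma/T$, the round finds at least $\eta T^2$ vertices within distance $(B+1)L$ of $x$ whose three tasks are all processed and all fail. It suffices to show that $D\ge cT^3$ in this case.

At least a quarter of these vertices were found by tasks with one direction, say to the right. Their own tasks then point right, up and down. Cover the region containing them by at most $CT$ squares of side $\omega/2$. For a suitable constant $0<c'\le1$ and $h=\lfloor c'T\rfloor$, we can arrange at least $\eta T^2/8$ of the vertices in disjoint groups of size $h$, each contained in one square.

A site in the ranges of two failed tasks contributes to $j$ for the later one. If two vertices of a group share a row or a column, then two of their ranges have at least $\omega/2\ge\binom h2$ sites in common. Otherwise, for any two vertices of the group, the rightward range of the left one crosses a vertical range of the other, and the $\binom h2$ crossing points are distinct. In either case the tasks of the group contribute at least $\binom h2$ to $D$. Hence $D\ge\eta T^2(h-1)/16\ge cT^3$, provided that the constant $T_1$ is large enough.
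\end{proof}

Let $A_r$ be the number of pending tasks after $r$ rounds, and $N_r$ the number processed by then. Thus $A_0=4$, and a round changes $A_r$ by $Y-1$. If the list becomes empty, both sequences stay constant.

\begin{proof}[Proof of \eqref{tail} and of the lower bound in \eqref{pc}]
By monotonicity we may take $\delta=\kappa_1/\sqrt\omega$. Apply Lemma~\ref{l_round} with $K=1$ and $T=\lfloor\sqrt\omega\rfloor$. If $\kappa_1$ is small enough, then $\eps T\le1$ and
\[
 \E(Y-1)\le C\eps T-cT^2/\omega\le-c.
\]
As $Y\le M_0T+2$ and $n\le M_0T^2$, we also have $\E Y^2\le CT$ and $\E n^2\le CT^3$. Put $\xi=\alpha(Y-1)/T+\alpha^2n/T^2$. For a small enough constant $\alpha>0$ we have $|\xi|\le1$ and
\[
 \E e^\xi\le1+\E\xi+\E\xi^2\le1+(-c\alpha+C\alpha^2)/T\le1.
\]
So $\exp(\alpha A_r/T+\alpha^2N_r/T^2)$ is a supermartingale, and $\E\exp(\alpha^2N_\infty/T^2)\le e^{4\alpha/T}$. In particular the list becomes empty almost surely, so $|C_0|\le N_\infty$, and
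\[
 \Pr(N_\infty\ge k)\le\frac{e^{4\alpha/T}-1}{e^{\alpha^2k/T^2}-1}.
\]
For $k\ge T^2$ this is at most $CT^{-1}e^{-\alpha^2k/T^2}\le Ck^{-1/2}e^{-ck/\omega}$. For $k<T^2$, couple the whole exploration with $\TT$ as in the proof of Lemma~\ref{l_round}; then Lemma~\ref{l_gw} gives $\Pr(N_\infty\ge k)\le Ck^{-1/2}$. Multiplying by the probability $p$ that the origin is open, we obtain~\eqref{tail}, and in particular $\theta(\omega,p)=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{theta}]
Now $\eps\ge\kappa_1/\sqrt\omega$ and $\eps=\Theta(\delta)$. Let $T=\max\{\lceil T_1\rceil,\lfloor\kappa_1/\eps\rfloor\}$. Then $T\le\sqrt\omega$ and $c\le\eps T\le C$, so Lemma~\ref{l_round} applies with a constant $K$. Put $x=\rho-\alpha T/\omega$ and $s=1-x$, where $\alpha>0$ is a small constant. Since $T/\omega\le1/T\le C\rho$, we may assume that $x>0$. By~\eqref{rho},
\[
 q(1-s^3)-x=qx(\rho-x)(3-\rho-x)\le3x(\rho-x).
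\]

Suppose that, just before some step of a round, $A$ tasks of the round are pending. Then $1\le A\le M_0T$. As $x\le\min\{C/T,1-c\}$, we have $c\le s^{A-1}\le1$. By~\eqref{deficit} and the inequality $1-s^3\ge x$, the expected change in $s^A$ at this step is
\[
 s^{A-1}\bigl(x-q'(1-s^3)\bigr)\ge x\bigl(cpj-3(\rho-x)\bigr).
\]
Summing over the round,
\[
 \E s^Y-s\ge x\bigl(cp\,\E D-3(\rho-x)\E n\bigr)\ge x(c-C\alpha)T^2/\omega\ge0
\]
if $\alpha$ is small enough. Hence $s^{A_r}$ is a bounded submartingale, and so converges almost surely. Each round has conditional probability at least $1-q$ of consisting of a single failure, so $A_r$ cannot settle at a positive value. The limit of $s^{A_r}$ is therefore the indicator that the list becomes empty, and this event has probability at least $s^4$. It follows that
\[
 \frac{\theta(\omega,p)}p\le1-(1-x)^4\le\phi(\mu)-4(1-\rho)^3(\rho-x)\le\phi(\mu)-\frac c{\delta\omega}.\qedhere
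\]
\end{proof}

\subsection{Finding an infinite component}\label{ss_trial}

For bounds in the other direction we construct $\Gop$ from the tree. A \emph{search} is a finite or infinite sequence of distinct born probes, in which no probe precedes its parent or appears without it (apart from the children of $o$), and each probe is chosen using only the values $\ell_u$ of the earlier ones. We call its terms \emph{processed}, and write $u\prec w$ if $u$ is processed before $w$; the root $o$ precedes everything. A processed probe $w$ \emph{clashes} if it succeeds and $y_w\in I_u$ for some $u\prec w$.

Given a search, declare a site $z$ open if the first processed probe to test $z$ has end $z$, and closed if it does not. Give independent states to the sites never tested. Each site is decided by a coin independent of everything revealed before it, so the sites are open independently with probability $p$. Now make the origin open. The successful processed probes that do not clash, and have no clashing ancestor, have distinct ends, all lying in $C_0$. Hence
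\begin{equation}\label{embed}
 \frac{\theta(\omega,p)}p\ge\Pr\bigl(\text{the search contains an infinite line of descent from $o$ with no clash}\bigr).
\end{equation}

We next define a search of $\TT_a$, called the \emph{trial from $a$}. It involves constants $M,K,M'\ge1$, to be chosen in this order, with $M'$ an integer. Set
\[
 N=\lceil M/\eps\rceil,\qquad T=\lceil K/\eps\rceil,\qquad L=\omega\sqrt T.
\]
Translate and rotate so that $x_a=(0,0)$ and $e_a=(1,0)$. The \emph{blocks} are $(0,0)$ and the points $(i,j)\in\Z^2$ with $i\ge1$, $j\ge0$. The \emph{level} of $b=(i,j)$ is $i+j$, and its \emph{successors} are the blocks among $(i+1,j)$ and $(i,j+1)$. Note that $(0,0)$ has only one successor. Put
\[
 Q_b=Lb+[-L/2,L/2)^2,\qquad Q_b^+=Lb+[-(B+1)L,(B+1)L]^2.
\]
Each block $b$ will have a set $F_b$ of probes starting in $Q_b$, its \emph{front}. We begin with $F_{(0,0)}=\{a\}$; every other front will have size $0$ or $N$.

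In \emph{stage} $k\ge0$ we treat the blocks $b$ of level $k$ in a fixed order. To treat $b$, process in breadth-first order the born probes in $\TT_f$, $f\in F_b$, that are fewer than $T$ turns from $f$ and whose line of descent from $f$ has all its starts in $Q_b^+$. Stop if the \emph{cap} of $M'T^2$ processed probes is reached. An \emph{arrival} of $b$ is a probe in $\cZ_T(f)$, $f\in F_b$, whose proper ancestors in $\TT_f$ have all been processed, none of them clashing with a probe of this trial. The block $b$ \emph{feeds} a successor $b'$ if at least $2N$ of its arrivals start in $Q_{b'}$. If $b'$ is fed, let $F_{b'}$ consist of the first $N$ such arrivals of the first block feeding it; otherwise let $F_{b'}=\emptyset$.

At the end of stage $k$ we \emph{discard} every unprocessed born probe whose parent has been processed in the trial, unless it lies in a front of level $k+1$ or has been discarded already. If all fronts of level $k+1$ are empty, the trial ends. Two properties are immediate. A stage that is followed by another discards at least $N$ probes. Also, by K\"onig's lemma, an infinite trial contains an infinite line of descent from $a$ on which no probe clashes with a probe of the trial.

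\begin{lemma}\label{l_trial}
We may choose $M$, $K$, $M'$ and a constant $\Lambda$ so that the following hold whenever $\eps^2\omega\ge\Lambda$. The probability $\sigma$ that a trial is infinite satisfies $c\eps\le\sigma\le C\eps$, and for $k\ge1$ the probability that it is finite and has a stage $k$ is at most $C\eps e^{-k}$.
\end{lemma}

\begin{proof}
Let $\Delta=\lceil8B\rceil+19$ and $\zeta=100^{-4\Delta^2}$. Write $\cH_k$ for the history before stage $k$. Call a block \emph{bad} if its front is non-empty and it does not feed all its successors, and let $\cE$ be the event that $F_{(1,0)}\ne\emptyset$. By Lemma~\ref{l_gw}, $\Pr(\cE)\le\Pr(Z_T>0)\le6\eps$. We shall choose the constants so that
\begin{equation}\label{start}
 \Pr(\cE)\ge c\eps,\qquad \Pr\bigl((1,0)\text{ is bad}\mid\cE\bigr)\le\zeta,
\end{equation}
and
\begin{equation}\label{bad}
 \Pr(b\text{ is bad}\mid\cH_{k-1})\le\zeta\qquad\text{for all $b$ of level }k\ge2.
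\end{equation}

Let $b$ be a block of level $k\ge0$, and $b'$ a successor. Among the probes in $\bigcup_{f\in F_b}\cZ_T(f)$, let $X$ count those that start in $Q_{b'}$ and whose line of descent from $F_b$ stays in $Q_b^+$. Let $W$ count those descended from a clashing probe processed in $b$. If $X\ge3N$, the cap is not reached, and $W\le N$, then $b$ feeds $b'$. We consider these three conditions in turn.

\smallskip
\emph{Growth.} Suppose that $T\ge T_0$. Given $\cH_k$, the variable $X$ is a sum of $|F_b|$ independent terms. By~\eqref{mto} and Lemmas~\ref{l_gw} and~\ref{l_walk}(ii), each has mean at least $\beta m^T$ and second moment at most $B_1m^{2T}/\eps$, where $B_1$ does not depend on $M$ or $K$. If $|F_b|=N$ and $\beta m^T\ge6$, Chebyshev's inequality gives
\[
 \Pr(X<3N\mid\cH_k)\le4B_1/(\beta^2M).
\]
Fix $M$ so that this is at most $\zeta/8$. For $b=(0,0)$ we have $\E(X;X<3N)\le18N\eps\le CM$. As $m^T\ge1+K$, we may fix $K$ so large that $T\ge T_0$ and $\beta m^T\ge36N\eps\ge6$. Then, for $b=(0,0)$, the Cauchy--Schwarz inequality gives
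\[
 \Pr(X\ge3N)\ge\frac{(\E X)^2}{4\,\E X^2}\ge\frac{\beta^2\eps}{4B_1}=:c_0\eps.
\]

\smallskip
\emph{The cap.} Given $\cH_k$, the cap is reached with probability at most $|F_b|\,\E V_T/(M'T^2)\le C_K|F_b|\eps/M'$. Fix $M'$ so that this is at most $\zeta/4$ when $|F_b|=N$, and at most $c_0\eps/4$ when $|F_b|=1$. From now on $c$ and $C$ may depend on $M$, $K$ and $M'$; thus $N$ and $T$ are both $\Theta(1/\eps)$.

\smallskip
\emph{Clashes.} Let $\Psi_b$ be the total overlap of the pairs $u\prec w$ in the trial with $w$ processed in $b$. Put $k'=\max\{k-1,0\}$, and let $F^*$ be the union of the fronts of the blocks of level $k'$ within distance $2B+5$ of $b$. Then $|F^*|\le CN$, and $|F^*|=1$ if $k\le1$. We claim that
\begin{equation}\label{psib}
 \E(\Psi_b\mid\cH_{k'})\le C|F^*|T^2.
\end{equation}
The sites tested in a block lie within $(B+2)L$ of the centre of its square, so only blocks within distance $2B+4$ of $b$ can supply $u$. Every probe processed in such a block of level $k'$ or $k$ lies in $\TT_f$ for some $f\in F^*$, fewer than $2T$ turns from $f$. Summing over the apex and using Lemma~\ref{l_close}, we see that pairs lying in the same $\TT_f$ contribute at most $|F^*|\,\E V_{2T}\cdot CT\le C|F^*|T^2$ in expectation.

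Other pairs occur only if $k\ge2$. In that case $w\in\cG_t(f)$ for some $f\in F^*$ and $T\le t<2T$. By Lemma~\ref{l_walk}(i), for a given $f$ these sets test any given site at most $C/\omega$ times in expectation. The probe $u$ is either one of at most $CT^2$ probes processed in nearby blocks of level less than $k'$, or is counted by $V_{2T}(f')$ for some $f'\in F^*\setminus\{f\}$. These candidates for $u$ are determined by coins outside $\TT_f$, their expected number is at most $CT^2+C|F^*|T\le CT^2$, and each tests at most $\omega$ sites. Summing over $f$ proves~\eqref{psib}.

By~\eqref{hit}, the expected number of clashing probes in $b$ is at most $p$ times the expectation of $\Psi_b$. Each has on average at most $3m^T\le C$ descendants counted by $W$. Therefore
\[
 \Pr(W>N\mid\cH_{k'})\le\frac{C|F^*|T^2}{N\omega}\le\frac C\Lambda\cdot\frac{|F^*|}N.
\]
This is at most $C/\Lambda$ for all $k$, and at most $C\eps/\Lambda$ for $k\le1$. For large $\Lambda$ we obtain~\eqref{bad}, together with $\Pr(\cE)\ge c_0\eps/2$ and
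\[
 \Pr\bigl((1,0)\text{ is bad}\bigr)\le\zeta\Pr(\cE)/2+C\eps/\Lambda\le\zeta\Pr(\cE).
\]
This proves~\eqref{start}.

\smallskip
We finish with a contour argument. The probes processed in a block depend only on its front and the coins below it, while their clashes involve only blocks within distance $2B+4$. Apply this to stages $k-1$ and $k$: given $\cH_{k-1}$, whether a block $b$ of level $k\ge2$ is bad depends only on the subtrees of the fronts of level $k-1$ within distance $4B+9$ of $b$. So, within one coset of $\Delta\Z^2$, blocks of level $k$ are bad independently given $\cH_{k-1}$. Distinct levels in a coset differ by at least $\Delta\ge2$, and badness at level $k$ is determined by $\cH_{k+1}$. Any $r$ blocks include at least $r/\Delta^2$ from one coset. Hence, by~\eqref{bad}, any $r$ given blocks of level at least $2$ are all bad with probability at most $\zeta^{r/\Delta^2}=100^{-4r}$, even conditionally on $\cE$.

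Suppose that $\cE$ holds and the trial is finite. The blocks other than $(0,0)$ with non-empty fronts form a finite connected subset of $\Z^2$ containing $(1,0)$. Its external boundary is a cycle in the dual lattice, of length $n\ge4$ say, and $n\ge2k$ if there is a stage $k$. Half the edges of this cycle separate a block of the set from a successor outside the set. So the cycle determines at least $n/4$ bad blocks, all of level at least $2$ except possibly $(1,0)$. There are at most $n3^n$ possible cycles of length $n$. Thus, given $\cE$, the trial is finite with probability at most
\[
 \zeta+\sum_{n\ge4}n3^n100^{-n}<1/2,
\]
and it is finite and has a stage $k$ with probability at most $\sum_{n\ge2k}n3^n100^{4-n}\le Ce^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_pc}]
Only the upper bound in~\eqref{pc} remains. If $\delta=\sqrt{\Lambda/\omega}$, then $\eps^2\omega\ge\Lambda$. Applying~\eqref{embed} to the trial from a child of $o$ gives $\theta(\omega,p)\ge p\sigma>0$.
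\end{proof}

\subsection{The lower bound on the percolation probability}\label{ss_restart}

We keep the constants of Lemma~\ref{l_trial} and assume that $\eps^2\omega\ge\Lambda$. One trial is only guaranteed to capture a constant proportion of $\phi(\mu)$. To capture all of it we restart after each finite trial, a familiar device in oriented percolation (see Durrett~\cite{Durrett}). The work lies in bounding the interference between trials without losing more than a constant factor.

Form a queue, initially containing the four children of $o$. Repeatedly remove the first probe of the queue and run the trial from it, adding the discarded probes to the back of the queue at the end of each stage. This defines a search, which either enters an infinite trial or ends with an empty queue. Let $J$ be the number of trials started. The coins in the subtree of a queued probe are unseen, so each trial is infinite with conditional probability $\sigma$, and $J$ is finite almost surely. If the queue becomes empty, then every born probe has been processed. Hence, up to a null event, some trial is infinite exactly when infinitely many probes are born, and
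\begin{equation}\label{J}
 \sigma\,\E J=\Pr(\text{some trial is infinite})=\phi(\mu).
\end{equation}
In particular, $\E J\le C$.

The event that a probe belongs to a finite trial depends on the coins below that probe, so we cannot condition on it when estimating overlaps. The following definition provides a substitute. Call a probe \emph{lucky} if the trial from it would be infinite; this depends only on the coins in its subtree. The \emph{core} of a trial is the set of probes processed in its stages up to and including the first that discards a lucky probe, or in all its stages if there is no such stage. Let $\cP$ consist of $o$ and the cores of all trials started. We need two facts.

\begin{itemize}
\item[(A)] If a trial is started from $a$, then all proper ancestors of $a$ lie in $\cP$. Consequently $\cP$ is closed under taking ancestors.
\item[(B)] For each probe $v$, the coins outside $\TT_v$ determine whether $v$ is processed. If it is, they also determine the search before $v$, and which probes of the trial containing $v$, up to and including $v$, belong to its core.
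\end{itemize}

For (A), suppose that $a$ was discarded in stage $k$ of an earlier trial. No lucky probe was ahead of $a$ in the queue, so stages $0,\dots,k$ of that trial are in its core. Now use induction on the trials. For (B), note that the search sees no coin in $\TT_v$ before processing $v$, and that the probes discarded in earlier stages of the same trial have subtrees disjoint from $\TT_v$.

Let $\cS$ be the set of probes that lie in a finite trial or in the core of the infinite trial, if there is one. This is an initial segment of the search, and $\cP\subseteq\cS\cup\{o\}$. Write $\Sigma=|\cS|$.

\begin{lemma}\label{l_size}
For every integer $r\ge1$ we have $\E\Sigma^r\le C_rT^{2r-1}$.
\end{lemma}

\begin{proof}
Let $n_j$ be the contribution of the $j$th trial to $\Sigma$, and consider $n_1$. Stage $0$ processes at most $M'T^2$ probes, and at most $CT$ in expectation. Stage $k\ge1$ processes at most $kM'T^2$. Given the trial, its discarded probes are lucky independently, each with probability $\sigma$. By Lemma~\ref{l_trial}, the probability that stage $k\ge1$ contributes to $n_1$ is therefore at most
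\[
 C\eps e^{-k}+\sigma(1-\sigma)^{Nk}\le Ce^{-ck}/T.
\]
It follows that $\E n_1^r\le C_rT^{2r-1}$.

Given that it is started, and given the earlier trials, each trial together with its contribution has the same law as the first. Adding independent copies after the $J$th, we obtain an infinite i.i.d.\ sequence, in which the terms from the $j$th onwards are independent of $\{J\ge j\}$. Let $\Sigma_j=n_j+n_{j+1}+\cdots$, the sum ending with the first infinite trial of index at least $j$. This has finite moments $s_r=\E\Sigma_j^r$. As $\Sigma_1$ equals $n_1$ if the first trial is infinite and $n_1+\Sigma_2$ otherwise,
\[
 \sigma s_r\le\sum_{i=1}^r\binom ri\E(n_1^i)\,s_{r-i}.
\]
By induction, $s_r\le C_rT^{2r}$, and the sum on the right is at most $C_rT^{2r-1}$. Finally, telescoping gives
\[
 \Sigma^r\le\sum_{j\le J}\bigl((n_j+\Sigma_{j+1})^r-\Sigma_{j+1}^r\bigr),
\]
so $\E\Sigma^r$ is at most $\E J$ times the same sum.
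\end{proof}

Define the \emph{anchor} $u^*$ of a probe $u$ to be the nearest probe above $u$ from which $u$ is exactly $T$ turns, or $o$ if there is none. Let $U(k)$ be the number of born probes whose anchor is $o$ or one of the first $k$ probes of the search.

\begin{lemma}\label{l_U}
We have $\E\bigl((\Sigma+T^2)\,U(\Sigma)\bigr)\le CT^3$.
\end{lemma}

\begin{proof}
Let $k\ge T^2$, and stop the search after $k$ steps if it has not ended earlier. Let $n\le k$ be the number of probes processed. By the last part of Lemma~\ref{l_gw}, $\E n\le C(\eps k+\sqrt k)\le Ck/T$, and so $\E n^2\le Ck^2/T$.

Call a born probe \emph{waiting} if it is unprocessed and its parent is processed or is $o$. The number $A$ of waiting probes is $4+(3q-1)n$ plus a martingale with bounded increments stopped at time $n$. Hence
\[
 \E A\le4+\eps\,\E n\le Ck/T^2,\qquad
 \E A^2\le C(1+\eps^2\E n^2+\E n)\le Ck^2/T^3.
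\]
An unprocessed probe counted by $U(k)$ is counted by $V_T(v)$ for some waiting probe $v$, and the subtrees of the waiting probes are unseen. So, by Lemma~\ref{l_gw},
\begin{align*}
 \E U(k)&\le\E n+CT\,\E A\le Ck/T,\\
 \E U(k)^2&\le C\bigl(\E n^2+T^2\E A^2+T^3\E A\bigr)\le Ck^2/T.
\end{align*}
Lemma~\ref{l_size} with $r=6$ gives $\Pr(\Sigma>2^{i-1}T^2)\le C2^{-6i}/T$. Since $U$ is increasing, the Cauchy--Schwarz inequality now bounds the required expectation by
\[
 2T^2\,\E U(T^2)+\sum_{i\ge1}2^{i+1}T^2\Bigl(\E U(2^iT^2)^2\;\Pr(\Sigma>2^{i-1}T^2)\Bigr)^{1/2}
 \le CT^3\sum_{i\ge0}2^{-i}.\qedhere
\]
\end{proof}

Call a pair $u\prec w$ of processed probes \emph{relevant} if $w\in\cP$, or if $u$ and $w$ belong to different trials. Let $\Psi$ be the total overlap of the relevant pairs.

\begin{lemma}\label{l_rel}
We have $\E\Psi\le CT^2$.
\end{lemma}

\begin{proof}
Let $u\prec w$ be relevant, with apex $v$. If $u$ and $w$ are in different trials, then $v$ is a proper ancestor of the first probe of the trial containing $w$. So (A) shows that $v\in\cP$ in all cases. By (B), the event $v\in\cP$ is independent of the coins in $\TT_v$. By Lemmas~\ref{l_close} and~\ref{l_size}, the relevant pairs in which both probes are at most $T$ turns from the apex therefore have expected total overlap at most
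\[
 \E\sum_{v\in\cP}\Psi_T(v)\le CT\,\E|\cP|\le CT^2.
\]

For any other relevant pair, at least one of $u^*$ and $w^*$ is a proper descendant of $v$. An anchor that is not a proper descendant of $v$ is $v$ or an ancestor of $v$, and so precedes the other anchor. Thus $u^*\ne w^*$, and the later of the two, which we call $a$, is a proper descendant of $v$. Write $\{u,w\}=\{g,h\}$ with $g^*=a$. Then
\[
 g\in\cG_T(a),\qquad h\notin\TT_a,\qquad h^*\prec a.
\]
Let $\cS_a$ consist of $o$, the probes in trials before the one containing $a$, and the probes preceding $a$ in the core of the trial containing $a$. We claim that $h^*\in\cS_a$. This needs proof only when $u^*$ and $w^*$ are in the same trial. In that case either $w\in\cP$, or $w$ is in a later trial than $u$, and hence in a later trial than $w^*$. Either way $w^*\in\cP$ by (A). As $h^*\preceq w^*$ and a core is an initial segment of its trial, the claim follows.

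Fix a probe $a$ and condition on the coins outside $\TT_a$. By (B), these determine whether $a$ is processed and, if it is, its start $x_a$, the set $\cS_a$, and the sets $I_h$ for all $h\notin\TT_a$. Apply Lemma~\ref{l_walk}(i) to the sum over $g\in\cG_T(a)$, and then use $\cS_a\subseteq\cS\cup\{o\}$. The expected total overlap of the remaining pairs is thus at most
\[
 \frac C{\omega T}\;\E\sum_{h:\,h^*\in\cS\cup\{o\}}\ \sum_{z\in I_h}\ \sum_{a\text{ processed}}\Bigl(1+\frac{\norm{z-x_a}}L\Bigr)^{-4}.
\]
The finite trials contribute at most $\Sigma$ to the innermost sum. The infinite trial, if there is one, processes at most $M'T^2$ probes for each block $b$, all starting in $Q_b^+$. Since $(1+\norm b)^{-4}$ is summable over $\Z^2$, it contributes at most $CT^2$. There are $U(\Sigma)$ born probes $h$ in the outer sum, each with $|I_h|\le\omega$. So the displayed expression is at most $(C/T)\,\E\bigl((\Sigma+T^2)U(\Sigma)\bigr)$, which is at most $CT^2$ by Lemma~\ref{l_U}.
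\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_theta}]
It remains to prove the upper bound in~\eqref{theta}. If $\eps^2\omega<\Lambda$, then $\phi(\mu)\le C\eps\le C/(\delta\omega)$ and there is nothing to prove. Otherwise, run the search described above.

Suppose that some trial is infinite. Take an infinite line of descent in it that has no clash within the trial, and extend it back to $o$. By (A), the probes added lie in $\cP$. So if a probe $w$ on this line clashes, then $y_w\in I_u$ for some relevant pair $u\prec w$, and moreover $w$ has infinitely many born descendants. By~\eqref{embed} and~\eqref{J}, the expected number of probes $w$ with these two properties is an upper bound for $\phi(\mu)-\theta(\omega,p)/p$.

By (B), the coins outside $\TT_w$ determine the set of $u$ for which $u\prec w$ is relevant. Given these coins and $\ell_w$, the probability that $w$ has infinitely many born descendants is at most $3\rho$. Hence, by~\eqref{hit} and Lemma~\ref{l_rel},
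\[
 \phi(\mu)-\frac{\theta(\omega,p)}p\le3\rho\,p\,\E\Psi\le\frac{C\eps T^2}\omega\le\frac C{\delta\omega}.\qedhere
\]
\end{proof}

\section{Discussion}

For $0\le\delta\le\kappa_1/\sqrt\omega$ the dominating branching process survives with positive probability, yet the components of $\Gop$ have finite mean size. The estimates above give the order of this mean. In particular, they show that the scale $\omega$ of the exponential cut-off in~\eqref{tail} cannot be replaced by one of smaller order.

\begin{corollary}
If $\omega$ is large and $0\le\delta\le\kappa_1/\sqrt\omega$, then
\[
 \E\bigl(|C_0|\bigm|\text{the origin is open}\bigr)=\Theta(\sqrt\omega).
\]
\end{corollary}

\begin{proof}
Summing~\eqref{tail} over $k$ gives the upper bound. For the lower bound let $T=\lfloor\alpha\sqrt\omega\rfloor$ with $0<\alpha\le1$ constant, so that $\eps T\le C$. Consider the search that processes all born probes fewer than $T$ turns from a fixed child of $o$. On average $q\,\E V_T\ge T/3$ of them succeed. By~\eqref{hit} and Lemma~\ref{l_close}, the expected number that clash is at most $p\,\E V_T\cdot CT\le C\alpha^2$, and each of these has on average at most $CT$ processed probes in its subtree. The remaining successful probes have distinct ends in $C_0$. Their expected number is at least $T/3-C\alpha^2T$, which is at least $T/6$ for small $\alpha$.
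\end{proof}

Theorem~\ref{th_pc} confines $\sqrt\omega\,\bigl(\omega\pc(\omega)-\log(3/2)\bigr)$ to a compact subinterval of $(0,\infty)$ for large $\omega$, but we have not shown that this quantity converges. For range-$R$ bond percolation, the corresponding limit is conjectured~\cite[Section~1.2]{FP} to be the critical drift of the measure-valued epidemic of~\cite{LPZ}. It is natural to expect the same here, up to a scaling factor. That factor should reflect two kinds of interference, which are of the same order in $\Gop$: frequent crossings of a row and a column, each wasting one test, and rare meetings on a common line, each wasting a number of tests of order $\omega$.

\end{document}
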